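# Two certificates for the Skolem and positivity problems over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann proved that the Skolem, Positivity and Ultimate Positivity Problems for real linear recurrences can be decided on every instance where the answer is locally constant. He also proved that, for the last two problems, almost every instance is of this kind. We give a short, self-contained proof of the whole theorem. The algorithms search for one of two certificates, each consisting of three strict inequalities. The main tool is Cauchy's coefficient estimate. We also correct the published description of the robust instances of the Skolem Problem.

## 1. Introduction

An *instance* of order $n\ge1$ is a point $x=(c_1,\dots,c_n,u_0,\dots,u_{n-1})\in\mathbb R^{2n}$. It defines a sequence $u_k=u_k(x)$ by
$$u_k=c_1u_{k-1}+\dots+c_nu_{k-n}\qquad(k\ge n).$$
We consider three problems.

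- **Skolem:** is $u_k=0$ for some $k$?
- **Positivity:** is $u_k\ge0$ for all $k$?
- **Ultimate Positivity:** is $u_k\ge0$ for all sufficiently large $k$?

In the bit model, an algorithm receives $n$ and may request, for any $j$, a rational approximation to $x$ with error less than $2^{-j}$. An instance is *robust* for a problem if the answer is constant on a neighbourhood of it in $\mathbb R^{2n}$. A halting computation reads only finitely many approximations, so a correct algorithm can halt only on robust instances.

**Theorem 1 (Neumann [1]).** *For each of the three problems there is an algorithm, uniform in $n$, that halts exactly on the robust instances and answers correctly. For every $n$, the algorithms for Positivity and Ultimate Positivity halt on Lebesgue-almost every instance of order $n$.*

### Previous work

To my knowledge, [1] contains the only previous proof of the whole theorem. It works with the exponential polynomial solution of the recurrence, whose coefficients are discontinuous in $x$ at multiple roots. It uses computable root finding, a computable partial Jordan form, the density of irrational rotations, and an oscillation theorem of Bell and Gerhold [6]. Its hardest part concerns the no-instances of Ultimate Positivity. There it clusters the roots, lists every possible pattern of multiplicities, solves each resulting recurrence symbolically, and applies the Tarski–Seidenberg decision procedure.

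Neumann [2] later gave an efficient algorithm for the continuous-time analogue of Ultimate Positivity. Following [2], Vahanwala [3] described the robust instances of Ultimate Positivity through the numerator and denominator of a generating function. He deduced by quantifier elimination that they form semialgebraic sets. Condition (ii) of Lemma 2 below is equivalent to his description of the robust no-instances. Condition (ii) of Lemma 3 is the familiar dominant-root condition, which appears in [1]. We prove everything we need about both.

The use of strict conditions quantified over compact sets is standard in computable analysis. Neumann and Tembo [4] recently applied it to termination of linear loops. A different notion of robustness, in which the recurrence is fixed, is studied in [5].

### What is new

1. **A certificate for the hardest case** (Lemma 2). Three inequalities in three rational parameters recognise all robust no-instances of Ultimate Positivity, whatever the multiplicities of the roots. They replace the root clusterings, symbolic solutions and quantifier elimination.
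2. **One lemma for the other nontrivial cases** (Lemma 3). Robust no-instances of Skolem and robust yes-instances of both positivity problems all have a stable sign pattern. One perturbation argument and one certificate handle all three.
3. **A correction** to the description of the robust Skolem instances in [1, Proposition 7.2] (Section 6).

None of the tools from [1] listed above is used. The algorithms never compute a characteristic root, a multiplicity, or a coefficient of the exponential polynomial. We make no claim about running time.

Two ingredients are classical. The last step of Lemma 2 is the rational case of Pringsheim's theorem [7, Theorem IV.6], which we prove on the spot. Using Cauchy bounds to prove positivity is a standard method; see [7, Chapter IV] and [8]. Positivity certificates of a different kind, for exactly given recurrences, appear in [9].

## 2. Preliminaries

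### Generating functions

For an instance $x$, put
$$f(z)=\sum_{k\ge0}u_kz^k,\qquad p(z)=1-c_1z-\dots-c_nz^n,\qquad q=pf.$$
The recurrence says that $q$ is a polynomial of degree less than $n$. Its coefficients are $q_j=u_j-c_1u_{j-1}-\dots-c_ju_0$ for $0\le j<n$.

These equations are triangular. Hence $x\mapsto(p,q)$ is a homeomorphism onto the set of pairs of real polynomials with $p(0)=1$, $\deg p\le n$ and $\deg q<n$. We may therefore perturb an instance by perturbing $p$ and $q$. We do not assume that they are coprime.

Let $R\in(0,\infty]$ be the radius of convergence of $f$. We use the following elementary facts.

- $R$ is the least modulus of a pole of $q/p$. If $R=\infty$, then $f$ is a polynomial. The sequence $u_kr^k$ tends to $0$ if $0<r<R$ and is unbounded if $r>R$.
- *Cauchy's estimate.* If $h=\sum h_kz^k$ is holomorphic near the disc $|z|\le r$ and $|h|\le M$ on $|z|=r$, then $|h_k|r^k\le M$ for all $k$.
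- If $p(\zeta)=0$, then $\operatorname{Re}\zeta^{-k}$ satisfies the recurrence. So for small real $\varepsilon$, the sequence $u_k+\varepsilon\operatorname{Re}\zeta^{-k}$ comes from an instance close to $x$.

### Tests

A *test* is a condition on $x$ of the form "$\varphi(x,w)>0$ for all $w\in K$". Here $K$ is a finite product of closed intervals with rational endpoints and of circles or closed discs about $0$ with rational radii. The real-valued expression $\varphi$ is built from the coordinates of $x$ and $w$ and from rational constants, using sums, products and absolute values. The variable $w$ may be absent.

Each $u_k$, and each coefficient of $p$ and $q$, is an explicit integer polynomial in $x$. These quantities may therefore occur in tests.

The expression $\varphi$ yields an explicit Lipschitz constant on any given bounded box. So $\min_{w\in K}\varphi(x,w)$ is continuous in $x$, and it can be computed to any accuracy by evaluating $\varphi$ on a fine grid. Consequently:

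> Passing a given finite list of tests is an open condition on $x$. There is a procedure, uniform in the list, that halts exactly when $x$ passes.

## 3. Certifying infinitely many negative terms

An **A-certificate** for $x$ consists of rationals $r,M>0$ and an index $N\ge0$ such that

- **(A1)** $|q(z)|<M|p(z)|$ for all complex $z$ with $|z|=r$;
- **(A2)** $q(t)<M|p(t)|$ for all $t\in[0,r]$;
- **(A3)** $|u_N|\,r^N>M$.

There is no absolute value on the left of (A2). All three conditions are tests.

**Lemma 2.** *The following are equivalent.*

- (i) *$x$ is a robust no-instance of Ultimate Positivity.*
- (ii) *$R<\infty$, and $q(t)<0$ at every zero $t\in(0,R]$ of $p$.*
- (iii) *$x$ has an A-certificate.*

*Proof.* **(i)⇒(ii).** If $R=\infty$, then $u_k$ is eventually zero, contrary to (i). So $R<\infty$.

Suppose that $q\ge0$ at some zero of $p$ in $(0,R]$. Let $\tau\le R$ be the least positive zero of $p$. Then $q(\tau)\ge0$: if $\tau=R$ this is the assumption, and if $\tau<R$ then $q(\tau)=p(\tau)f(\tau)=0$.

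Write $p=(1-z/\tau)g$, so that $g>0$ on $[0,\tau)$. For $\sigma$ slightly less than $\tau$, we construct an instance with denominator $(1-z/\sigma)g$ and call its sequence $(v_k)$.

- If $q(\tau)>0$, keep the numerator $q$. The series $h=q/g=(1-z/\tau)f$ converges for $|z|<\tau$, and the new generating function is $h/(1-z/\sigma)$. Hence
$$\sigma^kv_k=\sum_{j\le k}h_j\sigma^j\longrightarrow \frac{q(\sigma)}{g(\sigma)}>0.$$
- If $q(\tau)=0$, write $q=(1-z/\tau)\tilde q$ and take the numerator $(1-z/\sigma)\tilde q+(\tau-\sigma)g$. The new generating function is $f+(\tau-\sigma)/(1-z/\sigma)$. Since $\sigma<R$,
$$\sigma^kv_k=\sigma^ku_k+(\tau-\sigma)\longrightarrow\tau-\sigma>0.$$

In both cases the new instance is ultimately positive and tends to $x$ as $\sigma\uparrow\tau$. This contradicts (i).

**(ii)⇒(iii).** Choose a rational $r>R$ such that $p$ has no zero with $R<|z|\le r$. By (ii), $p$ has no zero on the compact set
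$$\{z:|z|=r\}\ \cup\ \{t\in[0,r]:q(t)\ge0\}.$$
Any rational $M$ greater than the maximum of $|q/p|$ on this set satisfies (A1) and (A2). Since $r>R$, the sequence $u_kr^k$ is unbounded, so some $N$ satisfies (A3).

**(iii)⇒(i).** A certificate for $x$ is also a certificate for all nearby instances. It therefore suffices to show that an instance with a certificate is not ultimately positive.

If $R>r$, then (A1) and Cauchy's estimate contradict (A3). So $R\le r$. A zero of $p$ in $[0,R)$ would also be a zero of $q=pf$, which (A2) forbids. Thus $p>0$ on $[0,R)$, and (A2) gives $f<M$ there.

Suppose that only finitely many $u_k$ are negative. Then for $|z|<R$,
$$|f(z)|\le\sum_k|u_k||z|^k= f(|z|)+2\sum_{u_k<0}|u_k||z|^k<M+2\sum_{u_k<0}|u_k|R^k.$$
So $f$ is bounded on $|z|<R$. This is impossible, because $f$ has a pole on $|z|=R$. ∎

## 4. Certifying the signs of all late terms

Call $x$ **sign-stable** if there are an open neighbourhood $U$ of $x$ and signs $s_0,s_1,\ldots\in\{\pm1\}$ such that every $y\in U$ satisfies $s_ku_k(y)\ge0$ for all large $k$. The threshold for $k$ may depend on $y$.

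Write $p[z,t]$ for the polynomial $(p(z)-p(t))/(z-t)$. A **B-certificate** for $x$ consists of rationals $r,M>0$, rationals $-r<a<b<r$ with $ab>0$, and an index $N\ge0$ such that

- **(B1)** $p(a)p(b)<0$;
- **(B2)** $|q(z)|<M\,|p[z,t]|$ for all complex $z$ with $|z|\le r$ and all $t\in[a,b]$;
- **(B3)** $|u_N|\,r^N(r-|t|)>M$ for all $t\in[a,b]$.

Again, all three conditions are tests.

**Lemma 3.** *The following are equivalent.*

- (i) *$x$ is sign-stable.*
- (ii) *$p$ has a simple real zero $\tau$ with $q(\tau)\ne0$, and all other zeros of $p$ have larger modulus.*
- (iii) *$x$ has a B-certificate.*

*Moreover, every B-certificate guarantees that*
$$\operatorname{sgn}u_k=(\operatorname{sgn}a)^{k-N}\operatorname{sgn}u_N\ne0\qquad\text{for all }k\ge N.\tag{1}$$

*Proof.* **(i)⇒(ii).** Call $\zeta$ a *leading zero* of an instance if it is a simple zero of its denominator and all zeros other than $\zeta,\bar\zeta$ have larger modulus. If $y\in U$ has a leading zero $\zeta$, partial fractions give
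$$u_k(y)=\operatorname{Re}(\alpha\zeta^{-k})+o(|\zeta|^{-k})$$
for some $\alpha\in\mathbb C$. Adding $\varepsilon\operatorname{Re}\zeta^{-k}$ replaces $\alpha$ by $\alpha+\varepsilon$. So we can arrange that $\operatorname{Re}\alpha\neq0$ without leaving $U$ or changing $\zeta$.

Suppose also that $\zeta^m$ is real, where $m\ge1$. Then $\zeta^{jm}u_{jm}(y)\to\operatorname{Re}\alpha\ne0$ as $j\to\infty$. Hence $\operatorname{sgn}\zeta^m=s_{jm}s_{(j+1)m}$ for all large $j$. The right side does not depend on $y$, which proves:

> $(*)$ For each $m\ge1$, there cannot be two instances in $U$ with leading zeros $\zeta_1,\zeta_2$ such that $\zeta_1^m>0>\zeta_2^m$.

We now perturb $p$, keeping $q$ fixed. First, $p$ is not constant, since otherwise the denominators $1\pm\varepsilon z$ would violate $(*)$ with $m=1$. Let $\rho$ be the least modulus of a zero of $p$.

Suppose that a zero $\zeta$ of modulus $\rho$ is nonreal or multiple. Then $(1-z/\zeta)(1-z/\bar\zeta)$ divides $p$. In this factor, replace $\zeta$ by any sufficiently close nonreal $\zeta'$ with $|\zeta'|<\rho$. This gives an instance in $U$ with leading zero $\zeta'$. The admissible $\zeta'$ fill a nonempty open set. For large $m$, their arguments therefore include two consecutive multiples of $\pi/m$. This violates $(*)$.

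So the zeros of modulus $\rho$ are real and simple. If both $\rho$ and $-\rho$ were zeros, we could make either one leading by moving it slightly towards $0$. This would violate $(*)$ with $m=1$. Hence $x$ has a real leading zero $\tau$.

Finally, suppose that $q(\tau)=0$. Then $R>|\tau|$, so $\tau^ku_k\to0$. For every $\varepsilon>0$, the two sequences $u_k\pm\varepsilon\tau^{-k}$ then eventually have opposite nonzero signs. This contradicts (i).

**(ii)⇒(iii).** Choose a rational $r>|\tau|$ smaller than the moduli of all other zeros of $p$. Then $p[z,\tau]=p(z)/(z-\tau)$ has no zero with $|z|\le r$. Take rationals $a<\tau<b$ close to $\tau$. Condition (B1) holds because $\tau$ is simple.

By compactness, if $a$ and $b$ are close enough to $\tau$, then $|p[z,t]|$ is bounded away from $0$ for $|z|\le r$ and $t\in[a,b]$. So (B2) holds for large $M$. Since $R=|\tau|<r$, the sequence $u_kr^k$ is unbounded, and some $N$ satisfies (B3).

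**(iii)⇒(1) and (i).** By (B1), $p$ has a zero $\tau\in(a,b)$. By (B2), the function
$$h(z)=(z-\tau)f(z)=q(z)/p[z,\tau]$$
has no pole in $|z|\le r$ and is bounded there by $M$. Its coefficients are $h_k=u_{k-1}-\tau u_k$ for $k\ge1$.

Put $w_k=\tau^{k+1}u_k$. Cauchy's estimate gives $|w_k-w_{k-1}|=|\tau^kh_k|\le M(|\tau|/r)^k$. For $k\ge N$, summing and using (B3) gives
$$|w_k-w_N|\le M\sum_{j>N}\Big(\frac{|\tau|}{r}\Big)^j=\frac{M|\tau|^{N+1}}{r^N(r-|\tau|)}<|w_N|.$$
So $w_k$ has the same nonzero sign as $w_N$. Since $\operatorname{sgn}\tau=\operatorname{sgn}a$, this proves (1).

All instances near $x$ have the same certificate and the same sign of $u_N$. Applying (1) to them proves (i). ∎

## 5. Proof of Theorem 1

### The algorithms

We claim that the robust instances are exactly those in the following table.

| Problem | Robust yes-instances | Robust no-instances |
|---|---|---|
| Skolem | none | B-certificate with $u_0,\dots,u_N\ne0$ |
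| Positivity | B-certificate with $a>0$ and $u_0,\dots,u_N>0$ | $u_k<0$ for some $k$ |
| Ultimate Positivity | B-certificate with $a>0$ and $u_N>0$ | A-certificate |

Every condition in the table is open. By (1) and Lemma 2, each implies the stated answer. It remains to check that no robust instance is missed.

*Ultimate Positivity.* Lemma 2 covers the no-instances. A robust yes-instance is sign-stable with all $s_k=1$, so it has a B-certificate. Then (1) forces $a>0$ and $u_N>0$.

*Positivity.* Every no-instance has a negative term. A robust yes-instance is also a robust yes-instance of Ultimate Positivity, so it has a B-certificate with $a>0$. In particular, $p$ has a zero $\tau>0$. By robustness, there is $\varepsilon>0$ with $u_k-\varepsilon\tau^{-k}\ge0$ for all $k$. Hence all $u_k$ are positive.

*Skolem.* Each $u_k$ is a nonzero polynomial in $x$, because the constant sequence $1$ occurs at every order. The zero set of a nonzero real polynomial is null. So the yes-instances form a null set, and none is robust. Around a robust no-instance there is a ball on which no $u_k$ vanishes. The ball is connected, so each $u_k$ has constant sign on it. Thus the instance is sign-stable and has a B-certificate, and all its terms are nonzero.

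This proves the claim. Each entry of the table says that $x$ passes one of an effectively enumerable family of finite lists of tests. The algorithm runs the procedures of Section 2 for all lists in the relevant row, interleaving their steps. When one halts, it outputs the corresponding answer. It is correct and halts exactly on the robust instances, whichever approximations to $x$ it receives.

### Almost every instance is robust for both positivity problems

Let $\lambda_1,\dots,\lambda_n$ be the roots of $z^n-c_1z^{n-1}-\dots-c_n$, with multiplicity. When $c_n\neq0$, they are the reciprocals of the zeros of $p$. The product
$$\Delta=\prod_{i}\ \prod_{j\ne i}\ \prod_{l\ne i}(\lambda_i^2-\lambda_j\lambda_l)$$
is a nonzero symmetric polynomial in the $\lambda_i$, hence a nonzero real polynomial in $c_1,\dots,c_n$. The resultant of $p$ and $q$, with formal degrees $n$ and $n-1$, is also a nonzero polynomial in $x$, as $p=1-z^n$, $q=z^{n-1}$ shows.

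So for almost every $x$, the numbers $c_n$ and $\Delta$, the resultant, and all the $u_k$ are nonzero. Fix such an $x$. Then $p$ is nonconstant and coprime to $q$. Hence $R$ is finite and equals the least modulus of a zero of $p$.

If $p(R)\ne0$, then $p$ has no zero in $(0,R]$. By Lemma 2, $x$ is a robust no-instance of Ultimate Positivity, and hence of Positivity.

If $p(R)=0$, let $\lambda_i=1/R$. Suppose that $|\lambda_j|=1/R$ for some $j\ne i$. Then $\lambda_i^2=\lambda_j\lambda_l$, where $l=j$ if $\lambda_j$ is real and $\lambda_l=\bar\lambda_j$ otherwise. In both cases $l\neq i$, contradicting $\Delta\ne0$. So Lemma 3(ii) holds with $\tau=R$, and $x$ has a B-certificate. Since $u_0,\dots,u_N\ne0$, formula (1) shows that the entire sign sequence is constant near $x$. Thus $x$ is robust for both problems. ∎

## 6. Two examples

**A triple root.** Example 1.1 of [1] has $p=(1-z)^3$ and initial values $\pi,2\pi,\pi$. It is treated there through five root configurations, each leading to a sentence in the theory of the reals.

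Here $q=\pi(1-z-2z^2)$, and $(r,M,N)=(2,35,3)$ is an A-certificate:

- On $|z|=2$ we have $|p|\ge1$ and $|q|\le11\pi<35$.
- On $[0,\frac12]$ we have $q\le\pi$ and $p\ge\frac18$, while $q<0$ on $(\frac12,2]$.
- Finally, $u_3=-2\pi$, so $|u_3|\,2^3=16\pi>35$.

**Two dominant real roots.** Proposition 7.2 of [1] lists a second class of Skolem no-instances as robust. These have two simple dominant roots $\pm\lambda$ whose coefficients are nonzero and differ in absolute value. By Lemma 3, such instances are not robust.

For a direct check, take the second-order instance $u_k=2+(-1)^k$. For odd $K$, the second-order sequence $2+(-2^{1/K})^k$ vanishes at $k=K$. Its coefficients and initial values tend to those of $(u_k)$ as $K\to\infty$. This class, and the corresponding branch of the algorithm in [1], should therefore be removed. The statement of Theorem 1 is unaffected.

## References

1. E. Neumann, *Decision problems for linear recurrences involving arbitrary real numbers*, Logical Methods in Computer Science 17(3) (2021), 16:1–16:26. arXiv:2008.00583.
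2. E. Neumann, *On the complexity of robust eventual inequality testing for C-finite functions*, Reachability Problems (RP 2023), Springer, 2023.
3. M. Vahanwala, *Characterising robust instances of Ultimate Positivity for linear dynamical systems*, arXiv:2308.06421 (2023).
4. E. Neumann and M. Tembo, *Termination of real linear loops*, arXiv:2605.00947 (2026).
5. S. Akshay, H. Bazille, B. Genest and M. Vahanwala, *On robustness for the Skolem, Positivity and Ultimate Positivity Problems*, Logical Methods in Computer Science 20(2) (2024), 11:1–11:32.
6. J. P. Bell and S. Gerhold, *On the positivity set of a linear recurrence sequence*, Israel Journal of Mathematics 157 (2007), 333–345.
7. P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
8. S. Melczer and M. Mezzarobba, *Sequence positivity through numeric analytic continuation: uniqueness of the Canham model for biomembranes*, arXiv:2011.08155 (2020).
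9. A. Ibrahim and B. Salvy, *Positivity certificates for linear recurrences*, arXiv:2306.05930 (2023).
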